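\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\title{Kolmogorov widths of intersections of periodic Sobolev classes, including the limiting cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\m}{{\overline{m}}}
\newcommand{\rr}{{\overline{r}}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\begin{abstract}
We find the order of the Kolmogorov widths in $L_q(\T^d)$, $1\le q<\infty$, of an arbitrary finite intersection of Sobolev classes defined by mixed derivatives in metrics $L_{p_j}$, $1<p_j<\infty$. Whenever the embedding is compact, the order is $(n^{-1}\log^\nu n)^\theta$, where $\theta$ is the minimum of a piecewise affine function and $\nu$ is the dimension of the set of its minimum points. For the class with one restriction on a derivative in each variable, $\theta$ and $\nu$ are computed explicitly.
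\end{abstract}

\section{Introduction}

This paper concerns the Kolmogorov widths of the class of periodic functions of $d$ variables that satisfy
\begin{equation}\label{cond}
\Bigl\|\frac{\partial^{r_j}f}{\partial x_j^{r_j}}\Bigr\|_{L_{p_j}(\T^d)}\le 1,\quad j=1,\dots,d.
\end{equation}
Vasil'eva \cite{vas} found their order in $L_q$ under several conditions on the parameters, which in particular exclude the ``limiting'' cases. We remove all these conditions; in the limiting cases logarithmic factors appear, and we find their exact powers. We also solve the more general problem in which \eqref{cond} is replaced by any finite system of restrictions on mixed derivatives.

The problem of approximating classes with several derivatives bounded in different metrics was posed by Tikhomirov in 1975 (see \cite{gal04}). Galeev \cite{gal78} studied their embeddings and their approximation by Fourier sums. The widths of one class of mixed smoothness, and of intersections with a common exponent $p$, were estimated by Temlyakov, Galeev and Dinh D\~ung \cite{teml, gal85, dung}; see also \cite{dtu}. For different exponents and $d=1$ the orders were obtained in \cite{gal90}, and for small smoothness in \cite{vas1}, again outside the limiting cases. Small smoothness for a single class goes back to Kashin and Kulanin \cite{kash81, kul}, and sharp logarithmic factors for $B^1_{1,\theta}$ and $W^1_1$ were found by Malykhin \cite{mal21, mal25}. Among the sequels to \cite{vas}, the paper \cite{vas2} deals with mixed norms, and \cite{vas3} with intersections of Besov classes in a Besov space for parameters in general position.

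\begin{Def}
For a subset $W$ of a normed space $Y$ and $n\in\Z_+$, the Kolmogorov width is
$$
d_n(W,Y)=\inf_{\dim X\le n}\ \sup_{f\in W}\ \inf_{g\in X}\|f-g\|_Y,
$$
where $X$ runs over linear subspaces of $Y$.
\end{Def}

The torus $\T^d=[0,2\pi]^d$ carries the normalized Lebesgue measure, and functions are complex-valued. We write $\|\cdot\|_q$ and $\dist_q$ for the norm and the distance in $L_q=L_q(\T^d)$. Let $\mathring{\cal S}'$ be the space of periodic distributions whose Fourier coefficients $c_{\overline k}(f)$ vanish whenever $k_1\cdots k_d=0$. For $\rr\in\R^d$, the mixed Weyl derivative of $f\in\mathring{\cal S}'$ is
$$
\partial^{\rr}f=\sum_{k_1\cdots k_d\ne0}c_{\overline k}(f)\prod_{l=1}^d(ik_l)^{r_l}\,e^{i(\overline k,\cdot)},\qquad (ik)^r=|k|^re^{i\pi r\,{\rm sgn}\,k/2}.
$$
The constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend only on $d$, the orders of the derivatives and the exponents of the metrics. We put $x_+=\max\{x,0\}$ and $\R_+=[0,\infty)$.

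Let $W^{\rr}_{\overline p}(\T^d)$ consist of all $f\in\mathring{\cal S}'$ satisfying \eqref{cond}. Its widths will depend only on $q$ and on the numbers $\rho$, $p$, $P$ given by
$$
\frac1\rho=\sum_{j=1}^d\frac1{r_j},\qquad \frac1p=\sum_{j=1}^d\frac{\rho}{r_jp_j},\qquad P=\max_jp_j.
$$
Here $p\le P$, with equality exactly when all $p_j$ coincide. We set
$$
\kappa=\min\Bigl\{1,\ \frac{\rho}{1/p-1/P}\Bigr\}\quad(\kappa=1\text{ if }p=P).
$$

\begin{Trm}\label{main1}
Let $d\in\N$, $1\le q<\infty$, $1<p_j<\infty$, $r_j>0$ $(1\le j\le d)$. The class $W^{\rr}_{\overline p}(\T^d)$ is compactly embedded into $L_q$ if and only if
\begin{equation}\label{comp}
\rho>\frac1p-\frac1q\quad\text{or}\quad P>q.
\end{equation}
If \eqref{comp} holds, then
$$
d_n(W^{\rr}_{\overline p}(\T^d),L_q)\asymp\Bigl(\frac{\log^\nu n}{n}\Bigr)^{\theta},\quad n\ge2,
$$
with the following $\theta$ and $\nu$.
\begin{enumerate}
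\item Let $q\le2$. Then $\theta=\rho-\kappa(1/p-1/q)_+$. If $p=q<P$, then $\nu=1$; otherwise $\nu=0$.
\item Let $q>2$. Then $\theta=\min\{\theta_1,\theta_2,\theta_3\}$, where
$$
\theta_1=\rho,\qquad\theta_2=\rho-\kappa\Bigl(\frac1p-\frac12\Bigr),\qquad\theta_3=\frac{\rho-\kappa(1/p-1/q)}{1-\kappa(1-2/q)}.
$$
If $p<P$, then $\nu=\#\{i:\theta_i=\theta\}-1$. If $p=P$, then $\nu=1$ when $\theta_3=\min\{\theta_1,\theta_2\}$, and $\nu=0$ otherwise.
\end{enumerate}
\end{Trm}

Theorem 1 of \cite{vas} assumes $\rho>1/p-1/q$ and $\rho>1/p-1/P$ (so that $\kappa=1$). Without the second inequality, explicit orders are given there only for $d=2$ or $\min_jp_j\ge q$. All the orders obtained in \cite{vas} have $\nu=0$.

The logarithms occur already for first derivatives. Let $d=2$, $r_1=r_2=1$, $1/p_1+1/p_2=1$, $p_1\ne2$. Then the order is $n^{-1/2}$ for $q<2$, $n^{-1/2}\log^{1/2}n$ for $q=2$, and $n^{-1/2}\log n$ for $q>2$.

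\begin{Rem}
The arXiv version of \cite{vas} quotes $\rho\ge1/p-1/q$ as a criterion for boundedness in $L_q$. For $P\ge q$ this inequality is not necessary, since $\|f\|_{p_j}\lesssim\|\partial^{r_j}f/\partial x_j^{r_j}\|_{p_j}$ on $\mathring{\cal S}'$. This accounts for the second alternative in \eqref{comp}.
\end{Rem}

We turn to general intersections. Given $\rr^1,\dots,\rr^J\in\R^d$ and $p_1,\dots,p_J\in(1,\infty)$, let
$$
W=\{f\in\mathring{\cal S}':\ \|\partial^{\rr^j}f\|_{p_j}\le1,\ 1\le j\le J\}.
$$
For $\alpha\in\R_+^d$ we write $|\alpha|=\alpha_1+\dots+\alpha_d$ and set
\begin{gather*}
\varphi(\alpha,u)=\max_{1\le j\le J}\Bigl((\rr^j,\alpha)-\frac u{p_j}\Bigr),\qquad G(s,u)=\max\Bigl\{\frac uq,\ \frac{u+1-s}2\Bigr\},\\
F(\alpha,u)=\varphi(\alpha,u)+G(|\alpha|,u),\qquad h(\alpha)=\min_{0\le u\le|\alpha|}F(\alpha,u),\\
q_*=\max\{1,q/2\},\qquad D=\{\alpha\in\R_+^d:\ 1\le|\alpha|\le q_*\}.
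\end{gather*}
The functions $F$ and $h$ are convex and piecewise affine.

\begin{Trm}\label{main}
Let $d,J\in\N$, $1\le q<\infty$, $1<p_j<\infty$, $\rr^j\in\R^d$ $(1\le j\le J)$. Put
$$
\theta=\min_Dh,\qquad M=\{\alpha\in D:\ h(\alpha)=\theta\},\qquad\nu=\dim M.
$$
The class $W$ is compactly embedded into $L_q$ if and only if $\theta>0$, and in this case
$$
d_n(W,L_q)\asymp\Bigl(\frac{\log^\nu n}{n}\Bigr)^\theta,\quad n\ge2.
$$
\end{Trm}

A description of the order by a piecewise affine minimization problem is taken from \cite[Theorem 2]{vas}, which treats the class \eqref{cond} and requires the minimum point to be unique.

\begin{Rem}
Both theorems hold for real-valued functions too, since $\partial^{\rr}$ commutes with complex conjugation. As in \cite{vas}, the values $p_j\in\{1,\infty\}$ and $q=\infty$ are not considered. The formula does not extend to $p_j=1$: for $W^1_1$ and $2<q<\infty$ it would give $n^{-1/2}\log^{1/2}n$, whereas the order is $n^{-1/2}\log n$ \cite{mal25}.
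\end{Rem}

In \cite{vas} the upper estimate is a sum of widths of dyadic blocks, and the lower estimate comes from one block. When $\nu>0$, about $\log^\nu n$ blocks are equally important, and both steps lose logarithms. In \S3 we prove estimates that handle these blocks together. Theorem \ref{main} is proved in \S4, and Theorem \ref{main1} is deduced from it in \S5.

\section{Auxiliary assertions}

For $\m\in\N^d$, let ${\cal T}_\m$ be the span of the exponentials $e^{i(\overline k,\cdot)}$ with $2^{m_l-1}\le|k_l|<2^{m_l}$, $1\le l\le d$; thus $\dim{\cal T}_\m=2^{|\m|}$. Let $\delta_\m f$ be the part of the Fourier series of $f$ that lies in ${\cal T}_\m$, and let
$$
S_{\rr}f=\Bigl(\sum_{\m\in\N^d}2^{2(\rr,\m)}|\delta_\m f|^2\Bigr)^{1/2},\qquad\overline1=(1,\dots,1).
$$

\begin{trma}\label{LP}
{\rm (Littlewood--Paley and Marcinkiewicz theorems; see \cite[\S1.5]{nik}.)} Let $1<\sigma<\infty$, $\rr\in\R^d$, $f\in\mathring{\cal S}'$. Then $\partial^{\rr}f\in L_\sigma$ if and only if $S_{\rr}f\in L_\sigma$, and $\|\partial^{\rr}f\|_\sigma\asymp\|S_{\rr}f\|_\sigma$.
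\end{trma}

By duality and by Minkowski's inequality, respectively, this gives for finite sums
\begin{align}
\Bigl\|\sum\delta_\m g_\m\Bigr\|_q&\lesssim\Bigl\|\Bigl(\sum|g_\m|^2\Bigr)^{1/2}\Bigr\|_q,&&g_\m\in L_q,\ 1<q<\infty,\label{lp1}\\
\Bigl\|\sum g_\m\Bigr\|_q&\lesssim\Bigl(\sum\|g_\m\|_q^2\Bigr)^{1/2},&&g_\m\in{\cal T}_\m,\ 2\le q<\infty.\label{lp2}
\end{align}

\begin{trma}\label{HL}
{\rm (Hardy--Littlewood theorem \cite[Ch. XII, \S9]{zyg}, applied in each variable; see also \cite{dtu}.)} If $1<\sigma_0<\sigma<\infty$ and $f\in\mathring{\cal S}'\cap L_{\sigma_0}$, then $\|\partial^{-(1/\sigma_0-1/\sigma)\overline1}f\|_\sigma\lesssim\|f\|_{\sigma_0}$.
\end{trma}

\begin{trma}\label{MZ}
{\rm (Marcinkiewicz discretization theorem; see \cite[Ch. X, \S7]{zyg}, \cite{gal90}.)} Let $N=2^{|\m|}$. The space ${\cal T}_\m$ has an orthonormal basis $\{\psi_{\m,a}\}_{a=1}^N$ such that, for every $1<\sigma<\infty$,
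$$
\Bigl\|\sum_ac_a\psi_{\m,a}\Bigr\|_\sigma\asymp N^{1/2-1/\sigma}\Bigl(\sum_a|c_a|^\sigma\Bigr)^{1/\sigma}.
$$
\end{trma}

The spectrum of ${\cal T}_\m$ consists of $2^d$ boxes, which are separated by Riesz projections. The basis is formed by the normalized equidistant shifts of the Dirichlet kernels of these boxes.

\begin{trma}\label{KG}
{\rm (See \cite{kash77, glus83}.)} Let $2<q<\infty$, $k\in\Z_+$, and let $B_2^N$ be the unit ball of $l_2^N$. Then $d_k(B_2^N,l_q^N)\lesssim N^{1/q}(k+1)^{-1/2}$.
\end{trma}

\begin{trma}\label{Ros}
{\rm (Rosenthal \cite{ros}.)} For $2\le\sigma<\infty$ and independent symmetric random variables $\xi_i$,
$$
\E\Bigl|\sum\xi_i\Bigr|^\sigma\lesssim\Bigl(\sum\E|\xi_i|^2\Bigr)^{\sigma/2}+\sum\E|\xi_i|^\sigma.
$$
\end{trma}

Theorems \ref{KG} and \ref{Ros} pass to complex scalars on separating real and imaginary parts.

\begin{trma}\label{Hof}
{\rm (Hoffman \cite{hof}.)} Suppose that a nonempty set $M\subset\R^d$ is given by finitely many affine inequalities $\ell_i(x)\le0$. Then there is $c>0$ such that $\max_i(\ell_i(x))_+\ge c\dist(x,M)$ for all $x\in\R^d$.
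\end{trma}

\section{On approximation of polynomials from many dyadic blocks}

Put $\Omega=[0,1]$ if $q>2$, and $\Omega=\{0\}$ if $q\le2$. For $\omega\in\Omega$ we define $\sigma(\omega)$ by
$$
\frac1{\sigma(\omega)}=\frac{1-\omega}q+\frac\omega2.
$$
The first lemma interpolates between Theorem \ref{KG} and approximation by zero.

\begin{Lem}\label{up}
Let $1<q<\infty$, and let $n_\m$ $(\m\in\N^d)$ be positive real numbers with a finite sum. Put $b_\m=2^{|\m|}/n_\m$. There is a space $X$ of trigonometric polynomials such that $\dim X\le\sum n_\m$, ${\cal T}_\m\subset X$ whenever $b_\m\le1$, and
\begin{equation}\label{upest}
\dist_q\Bigl(\sum f_\m,X\Bigr)\lesssim\Bigl\|\Bigl(\sum b_\m^\omega|f_\m|^2\Bigr)^{1/2}\Bigr\|_{\sigma(\omega)}
\end{equation}
for all $\omega\in\Omega$ and all finite families $f_\m\in{\cal T}_\m$.
\end{Lem}

\begin{proof}
For $q\le2$ we take the sum of the spaces ${\cal T}_\m$ with $b_\m\le1$ and apply \eqref{lp1}.

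Let $q>2$. By Theorems \ref{MZ} and \ref{KG} with $k=\lfloor n_\m\rfloor$, there are subspaces $X_\m\subset{\cal T}_\m$ with $\dim X_\m\le n_\m$ and
\begin{equation}\label{block}
\dist_q(g,X_\m)\lesssim b_\m^{1/2}\|g\|_2,\quad g\in{\cal T}_\m.
\end{equation}
If $b_\m\le1$, we take $X_\m={\cal T}_\m$. Let $X$ be the sum of all $X_\m$.

Write $\sigma=\sigma(\omega)$ and $S=(\sum b_\m^\omega|f_\m|^2)^{1/2}$; we may assume that $\|S\|_\sigma=1$. The number $\gamma=\sigma(1-2/q)$ satisfies
$$
2-\gamma\omega=2\sigma/q,\qquad2+\gamma(1-\omega)=\sigma.
$$
Let $f'_\m(x)=f_\m(x)$ if $b_\m>S(x)^\gamma$, and $f'_\m(x)=0$ otherwise. Put $f''_\m=f_\m-f'_\m$. At every point,
$$
\sum|f'_\m|^2\le S^{2-\gamma\omega}=S^{2\sigma/q},\qquad\sum b_\m|f''_\m|^2\le S^{2+\gamma(1-\omega)}=S^\sigma.
$$
We have $f_\m=\delta_\m f'_\m+\delta_\m f''_\m$. The first inequality and \eqref{lp1} give $\|\sum\delta_\m f'_\m\|_q\lesssim1$. Next, approximate each $\delta_\m f''_\m$ by an element of $X_\m$. The errors lie in ${\cal T}_\m$, so \eqref{lp2}, \eqref{block} and the second inequality give
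$$
\dist_q\Bigl(\sum\delta_\m f''_\m,X\Bigr)\lesssim\Bigl(\sum b_\m\|f''_\m\|_2^2\Bigr)^{1/2}\le1.\qedhere
$$
\end{proof}

For an integer $0\le u\le|\m|$, let $V_{\m,u}$ be the set of polynomials $\sum_ac_a\psi_{\m,a}$ that have exactly $2^{|\m|-u}$ nonzero coefficients, each equal to $\pm2^{-|\m|/2}$. By Theorem \ref{MZ},
\begin{equation}\label{Vnorm}
\|f\|_\sigma\asymp2^{-u/\sigma},\quad f\in V_{\m,u},\ 1<\sigma<\infty.
\end{equation}
Averaging over such sets is Gluskin's method \cite{glus81}; for its combination with duality and moment inequalities when $q<2$, compare \cite{MR}. We apply it in a block that receives a small share of the dimension of the approximating space.

\begin{Lem}\label{low}
Let $t\ge1$, and let $I\subset\N^d$ consist of $\Lambda\ge1$ points, each with $|\m|\ge t$. For $\m\in I$, let $u_\m\in[0,|\m|]$ be an integer. Let $X\subset L_q$ be a subspace with $\dim X\le\Lambda2^{t-1}$.
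\begin{enumerate}
\item If $2\le q<\infty$, then there are $\m\in I$ and $f\in V_{\m,u_\m}$ such that
$$
\dist_q(f,X)\gtrsim\min\{2^{-u_\m/q},\ 2^{-(u_\m+t-|\m|)/2}\}.
$$
\item Let $1<q<2$, and suppose that $|\m|\le t+d$ and $\Lambda\le2^{u_\m(2/q-1)}$ for all $\m\in I$. Then there are $\m\in I$ and $f\in V_{\m,u_\m}$ such that $\dist_q(f,X)\gtrsim2^{-u_\m/q}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Equip ${\cal T}=\bigoplus_{\m\in I}{\cal T}_\m$ with the inner product of $L_2$. Let $R$ be the orthogonal projection of ${\cal T}$ onto $\{z\in{\cal T}:\int g\overline z=0\text{ for all }g\in X\}$, and let $Q={\rm Id}-R$. Then
$$
\sum_{\m\in I}\sum_a\|Q\psi_{\m,a}\|_2^2={\rm rank}\,Q\le\Lambda2^{t-1}.
$$
Fix $\m\in I$ for which the inner sum is at most $2^{t-1}$. We write $N=2^{|\m|}$, $u=u_\m$, $\eta=2^{-u}$, $\psi_a=\psi_{\m,a}$, $q'=q/(q-1)$.

Split $\{1,\dots,N\}$ into $\eta N$ groups of size $2^u$. From the $i$th group choose an index $a_i$, and choose a sign $\varepsilon_i$; all choices are uniform and independent. The random polynomial $f=N^{-1/2}\sum_i\varepsilon_i\psi_{a_i}$ belongs to $V_{\m,u}$, and
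\begin{equation}\label{Qf}
\|f\|_2^2=\eta,\qquad\E\|Qf\|_2^2=\frac\eta N\sum_a\|Q\psi_a\|_2^2\le\frac{\eta2^{t-1}}N\le\frac\eta2.
\end{equation}
Since $Rf$ annihilates $X$, we have $\|Rf\|_2^2=\int f\,\overline{Rf}\le\dist_q(f,X)\|Rf\|_{q'}$. Taking expectations, we obtain
\begin{equation}\label{dual}
\frac\eta2\le\max_{g\in V_{\m,u}}\dist_q(g,X)\cdot\E\|Rf\|_{q'}.
\end{equation}

If $q\ge2$, then $q'\le2$, and by \eqref{Vnorm}, \eqref{Qf}
$$
\E\|Rf\|_{q'}\le\E\|f\|_{q'}+\E\|Qf\|_2\lesssim\eta^{1/q'}+(\eta2^t/N)^{1/2}.
$$
Together with \eqref{dual}, this proves part 1.

In part 2 we have $q'>2$. For each $x\in\T^d$, Theorem \ref{Ros} gives
\begin{equation}\label{rosen}
\E|Rf(x)|^{q'}\lesssim\Bigl(\frac\eta N\sum_a|R\psi_a(x)|^2\Bigr)^{q'/2}+\eta N^{-q'/2}\sum_a|R\psi_a(x)|^{q'}.
\end{equation}
The functional $z\mapsto Rz(x)$ on ${\cal T}$ has norm at most $(\dim{\cal T})^{1/2}$. Hence, by Bessel's inequality, $\sum_a|R\psi_a(x)|^2\le\dim{\cal T}\le2^d\Lambda N$. Further, all frequencies of ${\cal T}$ satisfy $|k_1\cdots k_d|\le2^{t+d}\le2^dN$. So Theorem \ref{HL} yields
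$$
\|R\psi_a\|_{q'}\lesssim\|\partial^{(1/2-1/q')\overline1}R\psi_a\|_2\lesssim N^{1/2-1/q'}.
$$
Integrating \eqref{rosen}, we get $\E\|Rf\|_{q'}^{q'}\lesssim(\eta\Lambda)^{q'/2}+\eta\le2\eta$, because $\eta\Lambda\le\eta^{2/q'}$ by assumption. Thus $\E\|Rf\|_{q'}\lesssim\eta^{1/q'}$, and \eqref{dual} proves part 2.
\end{proof}

The case $q<2$, $u_\m=0$ needs polynomials spread over all the blocks. We use a version of the usual entropy argument (cf. \cite{KT}).

\begin{Lem}\label{gauss}
For each $1<\sigma<\infty$ there are $A,K>0$ with the following property. Let $n\in\N$, let ${\cal T}$ be spanned by $N\ge Kn$ distinct exponentials, and let $X\subset L_1$ be a subspace with $\dim X\le n$. Then some $f\in{\cal T}$ satisfies $\|f\|_\sigma\le A$ and $\dist_1(f,X)\ge1/4$.
\end{Lem}

\begin{proof}
Let $f=N^{-1/2}\sum\xi_{\overline k}e^{i(\overline k,\cdot)}\in{\cal T}$, where the $\xi_{\overline k}$ are independent standard complex Gaussian variables. Each value $f(x)$ is a standard complex Gaussian variable. Therefore $\E\|f\|_1=\sqrt\pi/2>3/4$, and there is $A=A(\sigma)$ such that $\|f\|_\sigma\le A$ with probability at least $1/2$.

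For a fixed $g\in L_1$, symmetry gives $\E\|f-g\|_1\ge\E\|f\|_1$. Moreover, $\|f-g\|_1$ is an $N^{-1/2}$-Lipschitz function of $(\xi_{\overline k})\in l_2^N$. By the Gaussian concentration inequality \cite{led}, the probability that $\|f-g\|_1\le1/2$ is at most $e^{-N/32}$.

The ball of radius $A+1$ in $X$ has a $1/4$-net of at most $(8A+9)^{2n}$ points. If $K$ is large, then $(8A+9)^{2n}e^{-N/32}<1/2$. Hence some $f$ with $\|f\|_\sigma\le A$ is at distance more than $1/2$ from the net. Its distance from the ball is at least $1/4$, and its distance from the rest of $X$ is at least $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first represent $h$ as a maximum of affine functions, each of which corresponds to an embedding of $W$ into a single Sobolev class. Embeddings of this kind are due to Galeev \cite{gal78}.

\begin{Lem}\label{emb}
Let $1<q<\infty$. There is a finite family of pairs $(\overline a_v,\omega_v)\in\R^d\times\Omega$ such that
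\begin{equation}\label{embed}
\|S_{\overline a_v}f\|_{\sigma(\omega_v)}\lesssim1,\quad f\in W,
\end{equation}
and, for all $\alpha\in\R_+^d$ with $|\alpha|\ge1$,
\begin{equation}\label{hmax}
h(\alpha)=\max_v\ell_v(\alpha),\quad\text{where }\ \ell_v(\alpha)=(\overline a_v,\alpha)+\frac{\omega_v}2(1-|\alpha|).
\end{equation}
\end{Lem}

\begin{proof}
Let $\Pi$ be the polytope of all $v=(\lambda,\omega)$ with $\lambda\in\R_+^J$, $\sum\lambda_j=1$, $\omega\in\Omega$. Put
$$
\rr(\lambda)=\sum_j\lambda_j\rr^j,\quad\frac1{p(\lambda)}=\sum_j\frac{\lambda_j}{p_j},\quad\tau(v)=\frac1{p(\lambda)}-\frac1{\sigma(\omega)},
$$
and let $\overline a_v=\rr(\lambda)-\tau(v)_+\overline1$, $\omega_v=\omega$.

Let $f\in W$. H\"older's inequality for sums gives $S_{\rr(\lambda)}f\le\prod_j(S_{\rr^j}f)^{\lambda_j}$. Then H\"older's inequality for integrals and Theorem \ref{LP} give $\|S_{\rr(\lambda)}f\|_{p(\lambda)}\lesssim1$. This implies \eqref{embed}, directly if $\tau(v)\le0$, and by Theorems \ref{LP}, \ref{HL} if $\tau(v)>0$.

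For $s\ge1$, $u\ge0$ we have $G(s,u)=\max_{\omega\in\Omega}\bigl(u/\sigma(\omega)+\omega(1-s)/2\bigr)$. Hence
$$
F(\alpha,u)=\max_{v\in\Pi}\Bigl((\rr(\lambda),\alpha)+\frac\omega2(1-|\alpha|)-u\tau(v)\Bigr).
$$
The expression in parentheses is affine in $v$ and affine in $u$. By the minimax theorem, the minimum over $u\in[0,|\alpha|]$ can be taken first, and so $h(\alpha)=\max_{v\in\Pi}\ell_v(\alpha)$. The function $v\mapsto\ell_v(\alpha)$ is affine on each of the polytopes $\Pi\cap\{\tau\ge0\}$ and $\Pi\cap\{\tau\le0\}$. These do not depend on $\alpha$, and their vertices form the required family.
\end{proof}

\begin{Lem}\label{growth}
Let $1<q<\infty$, $\theta>0$. There is $c>0$ such that
$$
\max\bigl\{1-|\alpha|,\ \max_v\ell_v(\alpha)-\theta\bigr\}\ge c\dist(\alpha,M),\quad\alpha\in\R_+^d.
$$
\end{Lem}

\begin{proof}
Notice that
\begin{equation}\label{Ghom}
G(s,u)=u/q\quad\text{for }s\ge q_*,\ 0\le u\le s.
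\end{equation}
Thus for $|\alpha|>q_*$ we have $h(\alpha)=\frac{|\alpha|}{q_*}h(q_*\alpha/|\alpha|)>\theta$. By \eqref{hmax}, $M$ is therefore the solution set of the system $\alpha_l\ge0$, $\sum\alpha_l\ge1$, $\ell_v(\alpha)\le\theta$. For $\alpha\notin M$ the assertion follows from Theorem \ref{Hof}. For $\alpha\in M$ both sides vanish.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
{\it The upper estimate.} Let $\theta>0$. If $1\le q\le\min\{2,p_1,\dots,p_J\}$, then $F(\alpha,u)$ is nondecreasing in $u$, so $h(\alpha)=\varphi(\alpha,0)$ on $D$. In this range $\theta$ and $\nu$ do not depend on $q$, and hence we may assume that $q>1$.

Take $c$ from Lemma \ref{growth}. For $t\ge1$ we set
$$
\Delta_\m=\dist(\m,tM),\qquad n_\m=2^{t-c\Delta_\m},\qquad b_\m=2^{|\m|-t+c\Delta_\m}.
$$
The set $tM$ can be covered by $O(t^\nu)$ unit balls. So the number of $\m$ with $\Delta_\m\le y$ is $O(t^\nu(1+y)^d)$, and
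\begin{equation}\label{count}
\sum_\m2^{-c\Delta_\m/2}\le Ct^\nu,\qquad\sum_\m n_\m\le C2^tt^\nu,
\end{equation}
where $C$ does not depend on $t$. Let $X$ be the space from Lemma \ref{up}.

Suppose that $b_\m>1$, that is, $t-|\m|<c\Delta_\m$. Lemma \ref{growth} with $\alpha=\m/t$ provides an index $v=v(\m)$ such that
$$
(\overline a_v,\m)+\frac{\omega_v}2(t-|\m|)\ge\theta t+c\Delta_\m.
$$
Since $\omega_v\le1$, it follows that
\begin{equation}\label{key}
b_\m^{\omega_v/2}\le2^{-\theta t-c\Delta_\m/2}\,2^{(\overline a_v,\m)}.
\end{equation}

Let $f\in W$, and consider a finite partial sum of $\sum\delta_\m f$. The terms with $b_\m\le1$ belong to $X$. We group the other terms according to the value of $v(\m)$. By \eqref{upest}, \eqref{key} and \eqref{embed}, the distance from the sum of the group with index $v$ to $X$ is
$$
\lesssim2^{-\theta t}\|S_{\overline a_v}f\|_{\sigma(\omega_v)}\lesssim2^{-\theta t}.
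$$
The number of groups is bounded, so every partial sum is within $O(2^{-\theta t})$ of $X$.

To pass to the limit, note that $n_\m\le1$, and thus $b_\m\ge2^{|\m|}$, for all but finitely many $\m$. For these $\m$ put $v=v(\m)$, $\sigma=\sigma(\omega_v)$. As $0\le1/\sigma-1/q\le\omega_v/2$, Theorem \ref{MZ}, \eqref{key} and \eqref{embed} give
$$
\|\delta_\m f\|_q\lesssim2^{|\m|(1/\sigma-1/q)}\|\delta_\m f\|_\sigma\le b_\m^{\omega_v/2}\|\delta_\m f\|_\sigma\lesssim2^{-c\Delta_\m/2}.
$$
By \eqref{count}, the series $\sum\delta_\m f$ converges to $f$ in $L_q$, uniformly on $W$. Each set $\delta_\m W$ is bounded and finite-dimensional. Hence $W$ is precompact in $L_q$, and
\begin{equation}\label{upfin}
d_n(W,L_q)\lesssim2^{-\theta t}\quad\text{for }n\ge C2^tt^\nu.
\end{equation}

{\it The lower estimate.} Now $\theta$ may have any sign. We show that, for some $c_1>0$ and all large $t$,
\begin{equation}\label{lowfin}
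d_n(W\cap L_q,L_q)\gtrsim2^{-\theta t}\quad\text{for }1\le n\le c_12^tt^\nu.
\end{equation}

The set
$$
{\cal M}=\{(\alpha,u):\ \alpha\in D,\ 0\le u\le|\alpha|,\ F(\alpha,u)=\theta\}
$$
is convex and compact, and its projection is $M$. Choose $(\alpha^0,u^0)\in{\cal M}$ with the largest $u^0$, and let $M'=(M+\alpha^0)/2$. This is a convex set of dimension $\nu$. For each $\alpha\in M'$ there is $u\ge u^0/2$ with $(\alpha,u)\in{\cal M}$.

Let $I$ be the set of all points
$$
\m=(\lfloor t\alpha_1\rfloor+1,\dots,\lfloor t\alpha_d\rfloor+1),\quad\alpha\in M'.
$$
Then $\Lambda=\#I\asymp t^\nu$. For each $\m\in I$ we fix a corresponding pair $(\alpha,u)\in{\cal M}$ with $u\ge u^0/2$ and put $u_\m=\lfloor tu\rfloor$. We have
$$
t\le t|\alpha|\le|\m|\le t|\alpha|+d,\qquad0\le u_\m\le|\m|.
$$

Suppose first that either $q\ge2$, or $1<q<2$ and $u^0>0$. In the latter case $|\alpha|=1$ and $u_\m\ge tu^0/2-1$, so the assumptions of part 2 of Lemma \ref{low} hold for large $t$. In both cases, given a subspace $X$ with $\dim X\le\Lambda2^{t-1}$, the lemma provides $\m\in I$ and $f\in V_{\m,u_\m}$ with
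$$
\dist_q(f,X)\gtrsim2^{-tG(|\alpha|,u)}.
$$
On the other hand, by Theorem \ref{LP} and \eqref{Vnorm},
$$
\|\partial^{\rr^j}f\|_{p_j}\asymp2^{(\rr^j,\m)-u_\m/p_j}\lesssim2^{t\varphi(\alpha,u)},\quad1\le j\le J.
$$
Normalizing $f$, we get a polynomial in $W$ whose distance to $X$ is $\gtrsim2^{-tF(\alpha,u)}=2^{-\theta t}$. This is \eqref{lowfin}.

It remains to consider $q<2$, $u^0=0$. This case includes $q=1$, where $F$ strictly increases in $u$. Here $\varphi(\alpha,0)=\theta$ on $M$, so $(\rr^j,\m)\le\theta t+O(1)$ for all $j$ and all $\m\in I$. Let $\sigma=\max_jp_j$ and ${\cal T}=\bigoplus_{\m\in I}{\cal T}_\m$. By Theorem \ref{LP},
$$
\|\partial^{\rr^j}f\|_{p_j}\lesssim2^{\theta t}\|S_0f\|_{p_j}\lesssim2^{\theta t}\|f\|_\sigma,\quad f\in{\cal T}.
$$
Since $\dim{\cal T}\ge\Lambda2^t$, the estimate \eqref{lowfin} follows from Lemma \ref{gauss}.

If $\theta\le0$, then by \eqref{lowfin} the widths do not tend to zero, and there is no compact embedding. If $\theta>0$ and $n$ is large, we define $t$ by $n=C2^tt^\nu$ in \eqref{upfin} and by $n=c_12^tt^\nu$ in \eqref{lowfin}. Both choices give $2^{-t}\asymp n^{-1}\log^\nu n$. The remaining $n\ge2$ are covered by the monotonicity of the widths and the boundedness of $W$.
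\end{proof}

\section{Proof of Theorem \ref{main1}}

We apply Theorem \ref{main} with $J=d$ and $\varphi(\alpha,u)=\max_j(r_j\alpha_j-u/p_j)$. We have to find the minimum of $F$ and the set $M$.

Let $\alpha\in D$, $s=|\alpha|$, $0\le u\le s$. Averaging the numbers $r_j\alpha_j-u/p_j$ with the weights $\rho/r_j$, whose sum is $1$, we get
\begin{equation}\label{aver}
\varphi(\alpha,u)\ge\rho s-u/p.
\end{equation}
Equality holds if and only if all these numbers coincide, that is, $\alpha=\alpha(s,u)$, where
$$
\alpha_j(s,u)=\frac1{r_j}\Bigl(\rho s-u\Bigl(\frac1p-\frac1{p_j}\Bigr)\Bigr),\quad1\le j\le d.
$$
The sum of these coordinates is $s$. They are all nonnegative if and only if $u\le\kappa s$. We set
$$
\Gamma=\{(s,u):\ 1\le s\le q_*,\ 0\le u\le\kappa s\},\qquad\Phi(s,u)=\rho s-\frac up+G(s,u),
$$
so that $F(\alpha(s,u),u)=\Phi(s,u)$ on $\Gamma$.

Let $\beta=\rho-\kappa(1/p-1/q)$. We claim that \eqref{comp} is equivalent to $\beta>0$. If $\kappa=1$, then $\beta>0$ is the first inequality in \eqref{comp}, and the second one implies it because $\rho\ge1/p-1/P$. If $\kappa<1$, then $\beta=\kappa(1/q-1/P)$. So $\beta>0$ is the second inequality, and the first one implies it because $\rho<1/p-1/P$.

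If $\beta\le0$, then \eqref{Ghom} gives $\min_Dh\le\Phi(q_*,\kappa q_*)=q_*\beta\le0$, and there is no compact embedding. From now on, $\beta>0$.

A point with $\kappa s<u\le s$ cannot be a minimum point of $F$. Indeed, for such a point $\kappa<1$, hence $P>q$ and $\rho-\kappa/p=-\kappa/P$. The function $G(s,u)-u/q$ is nondecreasing in $u\ge0$, so $G(s,u)-u/P$ is strictly increasing. Since $\varphi(\alpha,u)\ge-u/P$, we obtain
$$
F(\alpha,u)\ge G(s,u)-\frac uP>G(s,\kappa s)-\frac{\kappa s}P=\Phi(s,\kappa s).
$$
Together with \eqref{aver}, this shows that $\min_Dh=\min_\Gamma\Phi$, and that $M$ is the image of the set of minimum points of $\Phi$ on $\Gamma$ under the linear map $(s,u)\mapsto\alpha(s,u)$. If $p<P$, this map is injective. If $p=P$, it is an injective function of $s$ alone.

\smallskip
{\it Case $q\le2$.} Here $s=1$, $0\le u\le\kappa$ and $\Phi=\rho-u(1/p-1/q)$. The minimum equals $\min\{\rho,\beta\}>0$. It is attained at a single point if $p\ne q$, and on the whole segment if $p=q$. This gives part 1.

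\smallskip
{\it Case $q>2$.} Let $(s,u)\in\Gamma$ satisfy $s>1+u(1-2/q)$. Then $s>1$, and near this point of $\Gamma$
$$
\Phi(s,u)=\rho s-u(1/p-1/q)\ge s\min\{\rho,\beta\}>0.
$$
Multiplying $(s,u)$ by a number slightly less than $1$ keeps it in $\Gamma$ and decreases $\Phi$. Hence all minimum points lie in the triangle
$$
1\le s\le1+u(1-2/q),\qquad u\le\kappa s.
$$
Its vertices are
$$
(1,0),\quad(1,\kappa),\quad(\hat s,\kappa\hat s),\qquad\text{where }\ \hat s=\frac1{1-\kappa(1-2/q)}\in(1,q/2].
$$
On this triangle, $\Phi(s,u)=\rho s-u(1/p-1/2)+(1-s)/2$ is affine. Its values at the vertices are $\theta_1=\rho$, $\theta_2>\beta$ and $\theta_3=\hat s\beta$, and all three are positive.

So the minimum is $\theta=\min\{\theta_1,\theta_2,\theta_3\}>0$, and it is attained exactly on the face spanned by the vertices with $\theta_i=\theta$. If $p<P$, then $\dim M$ is the dimension of this face. If $p=P$, then $M$ is a segment when the face contains the third vertex and at least one other vertex, and a point otherwise. This gives part 2. \hfill$\square$

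\end{document}
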